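\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand\la{\lambda}
\newcommand\si{\sigma}

\title{Hall-Littlewood functions in Jucys-Murphy elements:\\
a short proof of Lassalle's recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Lassalle's recurrence for the class expansion of one-row Hall-Littlewood functions in the Jucys-Murphy elements. The binomial dependence on the number of letters is handled by translating one variable of a polynomial ring. Neither characters nor partial permutations are needed.
\end{abstract}

\section{Introduction}

Let $S_n$ denote the symmetric group on $\{1,\ldots,n\}$ and, for a partition $\mu$ of $n$, let $C_\mu$ be the sum of all permutations with cycle-type $\mu$. The Jucys-Murphy elements~\cite{Ju,Mu} are the sums of transpositions $J_i=(1\,i)+\cdots+(i-1\;i)$. Any symmetric polynomial in $J_1,\ldots,J_n$ is central in the group algebra, and one may ask for its coordinates in the basis $C_\mu$.

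The answer is due to Jucys~\cite{Ju} for elementary functions, and to Lascoux and Thibon~\cite{LT} for power sums. Lassalle~\cite{La} treated the one-row Hall-Littlewood function $P_k$, which depends on a parameter $z$ and reduces to the complete function $h_k$ at $z=0$ and to the power sum $p_k$ at $z=1$. His main result~\cite[Theorem 8.1]{La} is an expansion
\[P_k(J_1,\ldots,J_n)=\sum_{|\rho|\le n}c^{(k)}_\rho\,
\binom{n-|\overline{\rho}|}{m_1(\rho)}\,C_{\tilde{\rho}}\]
(notations are in Section 2), with coefficients $c^{(k)}_\rho$ independent of $n$ and determined by two recurrence relations. Our aim is a simpler proof of this theorem.

The argument of~\cite{La} has two stages. Relations between the coefficients of the classes $C_\mu$ are first derived from central characters, Kerov's transition measure and differential operators acting on Schur functions. They are then converted into relations between the $c^{(k)}_\rho$ by a computation with binomial coefficients~\cite[Section 12]{La}.

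The simplest proof known to us is F\'eray's~\cite{F2}, written for complete functions. He made the first stage elementary, by following the cycles of a permutation multiplied by transpositions. He also found finer relations, which need only one transposition and imply those of Lassalle. For general $z$ such relations appear, in another normalization, as the orthogonality relations of Coulter, Do and Moskovsky~\cite{CDM}. To reach the $c^{(k)}_\rho$ without the binomial computation, F\'eray changes the algebra. He passes to the partial permutations of Ivanov and Kerov~\cite{IK}, lifts the $J_i$ to that setting, uses the commutation and invariance theorems of~\cite{F1} for these lifts, and derives the relations again there.

We keep F\'eray's multiplication by one transposition, and show that the second stage can be replaced by a substitution. Encode the cycle-type $\mu$ by the monomial $x_{\mu_1}x_{\mu_2}\cdots$, so that the class coefficients, for all $n$ at once, become a linear form on a polynomial ring. Then the $c^{(k)}_\rho$ are the values of the \textit{same} form on the monomials in
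\[x_1-1,\ x_2,\ x_3,\ \ldots\]
A translation respects products and partial derivatives, and F\'eray's relations can be written with these two operations alone. All that remains of the second stage is the identity
\[(1+y)^2-z(1+y)=y^2+(2-z)y+(1-z)\]
together with a linear analogue. It is the source of the factors $2-z$ and $1-z$ in Lassalle's theorem.

The devices involved have a history. Binomial inversion by means of a linear form is umbral calculus in the manner of Rota~\cite{Ro}. Writing cut-and-join relations with derivatives is standard; for $z=0$ it gives the Virasoro constraints of monotone Hurwitz numbers, see~\cite{BCD}. Recently Thibon~\cite{Th} recovered the Ivanov-Kerov algebra without partial permutations, from series in the power sums; up to normalization our translated monomials are his dual basis. Our contribution is to use this translation to obtain the recurrence directly. We do not consider the Jack deformation announced in~\cite[Section 11]{La}.

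Section 2 fixes notations and reproves the classical facts we need. Section 3 introduces the linear form. The theorem is proved in Sections 4.1 and 4.2, and Section 4.3 adds some quick consequences.

\section{Generalities and notations}

All scalars lie in the field $K=\mathbb{Q}(z)$, where $z$ is an indeterminate. The summation indices $r,s$ run over positive integers.

\subsection{Permutations and partitions}

We use the notations of~\cite{La}. A partition $\rho$ has weight $|\rho|$, length $l(\rho)$, and $m_r(\rho)$ parts equal to $r$. The symbols $\cup$ and $\setminus$ mean adjoining and removing parts; a term calling for the removal of a missing part is zero. Deleting the parts $1$ of $\rho$ gives $\overline{\rho}$. For $n\ge|\rho|$ we put $\tilde{\rho}=\rho\cup(1^{n-|\rho|})$.

Permutations are composed from right to left, $S_{n-1}$ is the stabilizer of $n$ in $S_n$, and $S_0$ is the trivial group. Let $\si\in S_n$, let $m$ be the length of the cycle of $\si$ through $n$, and let $j<n$. The passage from $\si$ to $(j\,n)\si$ obeys the usual \textit{cut-and-join rule}.

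\textit{(i)} If $j$ belongs to another cycle, the two cycles are joined.

\textit{(ii)} If $j=\si^r(n)$ with $1\le r<m$, the cycle through $n$ is cut into the cycle $(n,\si(n),\ldots,\si^{r-1}(n))$ of length $r$ and a cycle of length $m-r$.

\subsection{Symmetric functions}

For an alphabet $A_n=\{a_1,\ldots,a_n\}$, the one-row Hall-Littlewood functions are given by~\cite[III (2.10)]{Ma}
\begin{equation}\label{gen}
1+(1-z)\sum_{k\ge 1}P_k(A_n)\,t^k=\prod_{i=1}^n\frac{1-zta_i}{1-ta_i},
\end{equation}
which we take as their definition. In particular $P_1(A_n)=a_1+\cdots+a_n$ and $P_k(A_0)=0$. Multiply \eqref{gen} by $1-ta_n$ and extract the coefficient of $t^k$. For $k\ge 2$ and $n\ge 1$ the result is
\begin{equation}\label{step}
P_k(A_n)-P_k(A_{n-1})=a_n\big(P_{k-1}(A_n)-zP_{k-1}(A_{n-1})\big).
\end{equation}

\subsection{Jucys-Murphy elements}

Since $J_n$ is invariant under conjugation by $S_{n-1}$, the $J_i$ commute, and we may set
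\[F_{k,n}=P_k(J_1,\ldots,J_n)\in K[S_n].\]
These elements are central~\cite{Ju}. Indeed each element of $S_n$ is, in exactly one way, of the form $\tau$ or $(j\,n)\tau$ with $\tau\in S_{n-1}$ and $j<n$. By rule (i) and induction on $n$,
\[E_n(u):=(1+uJ_n)\cdots(1+uJ_1)=\sum_{\si\in S_n}u^{n-\kappa(\si)}\,\si,\]
with $\kappa(\si)$ the number of cycles. Hence $E_n(u)$ is central, and so is the series $E_n(-zt)/E_n(-t)$, which is \eqref{gen} evaluated at $a_i=J_i$.

\section{Tools and method}

In the polynomial ring $R=K[x_1,x_2,\ldots]$ we introduce a second system of variables
\[y_1=x_1-1,\qquad y_r=x_r\quad(r\ge 2),\]
and we agree that $x_0=y_0=0$. The monomials $x_\mu=\prod_i x_{\mu_i}$ form a basis of $R$, and so do the monomials $y_\rho=\prod_i y_{\rho_i}$. The two systems have the same partial derivatives
\[\partial_r=\frac{\partial}{\partial x_r}=\frac{\partial}{\partial y_r}.\]
For $k\ge 1$, define a linear form $L_k:R\to K$ by
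\[F_{k,n}=\sum_{|\mu|=n}L_k(x_\mu)\,C_\mu\qquad(n\ge 0).\]

\begin{lem}\label{dep}
The numbers $c^{(k)}_\rho=L_k(y_\rho)$ are the unique family such that, for all $n\ge 0$,
\begin{equation}\label{exp}
F_{k,n}=\sum_{|\rho|\le n}c^{(k)}_\rho\,
\binom{n-|\overline{\rho}|}{m_1(\rho)}\,C_{\tilde{\rho}}.
\end{equation}
\end{lem}
\begin{proof}
For $|\mu|=n$ the binomial theorem gives
\[x_\mu=y_{\overline{\mu}}\,(1+y_1)^{n-|\overline{\mu}|}
=\sum_{|\rho|\le n,\ \tilde{\rho}=\mu}\binom{n-|\overline{\rho}|}{m_1(\rho)}\,y_\rho.\]
So \eqref{exp} says exactly that the linear form $y_\rho\mapsto c^{(k)}_\rho$ agrees with $L_k$ on the basis $x_\mu$.
\end{proof}

The method is now clear. We establish a linear relation between $L_k$ and $L_{k-1}$ on the basis $x_\mu$, where it is a matter of counting cycles, and we read it on the basis $y_\rho$.

\section{Hall-Littlewood functions}

\subsection{Our equations}

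\begin{prop}\label{key}
For $k\ge 2$, $m\ge 1$ and any $f\in R$ we have
\begin{equation}\label{main}
L_k(y_mf)=L_{k-1}\Big(\sum_{s}s\,y_{m+s}\,\partial_sf+w_mf\Big),
\end{equation}
where
\[w_m=\sum_{r+s=m}y_ry_s+(2-z)\,y_{m-1}+(1-z)\,\delta_{m2}.\]
\end{prop}
\begin{proof}
Both sides are linear in $f$, so we may take $f=x_\nu$. Put $n=|\nu|+m$ and choose $\si\in S_n$ of cycle-type $\nu\cup(m)$, with $n$ in a cycle of length $m$. By \eqref{step},
\[F_{k,n}-F_{k,n-1}=\sum_{j<n}(j\,n)\,\big(F_{k-1,n}-zF_{k-1,n-1}\big).\]
We compare the coefficients of $\si$.

\smallskip
\noindent\textit{Left-hand side:} The permutation $\si$ lies in $S_{n-1}$ only when $m=1$, and then its type there is $\nu$. Its coefficient is therefore
\[L_k(x_mf)-\delta_{m1}L_k(f)=L_k(y_mf).\]

\noindent\textit{Right-hand side:} We must add up the coefficients of the permutations $(j\,n)\si$ in $F_{k-1,n}-zF_{k-1,n-1}$. For each $s$, rule (i) gives $s\,m_s(\nu)$ of them with type $\nu\setminus(s)\cup(m+s)$. For each $r<m$, rule (ii) gives one with type $\nu\cup(r,m-r)$. The only one fixing $n$ corresponds to $r=1$; it exists when $m\ge 2$, and its type in $S_{n-1}$ is $\nu\cup(m-1)$. Since $\partial_sf=m_s(\nu)\,x_{\nu\setminus(s)}$, the total is
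\[L_{k-1}\Big(\sum_{s}s\,x_{m+s}\,\partial_sf
+\Big(\sum_{r+s=m}x_rx_s-z\,x_{m-1}\Big)f\Big).\]

\noindent\textit{Translation:} Substituting $x_r=y_r+\delta_{r1}$ we have $x_{m+s}=y_{m+s}$ and
\[\sum_{r+s=m}x_rx_s=\sum_{r+s=m}y_ry_s+2y_{m-1}+\delta_{m2},
\qquad x_{m-1}=y_{m-1}+\delta_{m2}.\]
Thus the factor in front of $f$ is $w_m$.
\end{proof}

\subsection{Recurrence}

We arrive at Lassalle's theorem~\cite[Theorem 8.1]{La}, which we state with its initial values made explicit.

\begin{theo}\label{thm}
For all $k\ge 1$ and $n\ge 0$,
\[P_k(J_1,\ldots,J_n)=\sum_{|\rho|\le n}c^{(k)}_\rho\,
\binom{n-|\overline{\rho}|}{m_1(\rho)}\,C_{\tilde{\rho}}.\]
The coefficients do not depend on $n$. They are determined by the values $c^{(1)}_\rho=\delta_{\rho,(2)}$ and $c^{(k)}_\emptyset=0$, and by the following relations, valid for $k\ge 2$ and every partition $\rho$:
\begin{equation}\label{rec1}
c^{(k)}_{\rho\cup(1)}=\sum_{r}rm_r(\rho)\,c^{(k-1)}_{\rho\setminus(r)\cup(r+1)},
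\end{equation}
\begin{equation}\label{rec2}
\begin{split}
\sum_{r}rm_r(\rho)\,c^{(k)}_{\rho\setminus(r)\cup(r+1)}
&=(2-z)|\rho|\,c^{(k-1)}_\rho+(1-z)m_1(\rho)\,c^{(k-1)}_{\rho\setminus(1)}\\
&+\sum_{r,s}rs\,m_r(\rho)(m_s(\rho)-\delta_{rs})\,
c^{(k-1)}_{\rho\setminus(r,s)\cup(r+s+1)}\\
&+\sum_{r,s}(r+s-1)\,m_{r+s-1}(\rho)\,
c^{(k-1)}_{\rho\setminus(r+s-1)\cup(r,s)}.
\end{split}
\end{equation}
\end{theo}
\begin{proof}
The expansion is Lemma~\ref{dep}. The initial values hold because $F_{1,n}$ is the sum of all transpositions and $F_{k,0}=0$.

Since $w_1=0$, relation \eqref{rec1} is \eqref{main} for $m=1$ and $f=y_\rho$. Next take $m=r+1$ and $f=r\,\partial_ry_\rho$ in \eqref{main}, and sum over $r$:
\begin{multline*}
L_k\Big(\sum_r r\,y_{r+1}\partial_ry_\rho\Big)
=L_{k-1}\Big((2-z)\sum_r r\,y_r\partial_ry_\rho+(1-z)\,\partial_1y_\rho\\
+\sum_{r,s}rs\,y_{r+s+1}\partial_r\partial_sy_\rho
+\sum_{r,s}(r+s-1)\,y_ry_s\,\partial_{r+s-1}y_\rho\Big).
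\end{multline*}
As $\partial_ry_\rho=m_r(\rho)\,y_{\rho\setminus(r)}$, this is \eqref{rec2} term by term.

That the relations determine the coefficients is seen as in~\cite{La}. Suppose $c^{(k-1)}$ known and let $\la\neq\emptyset$ have smallest part $p$. If $p=1$, then \eqref{rec1} gives $c^{(k)}_\la$. If $p\ge 2$, write \eqref{rec2} for $\rho=\la\setminus(p)\cup(p-1)$. On the left, the term $r=p-1$ is $(p-1)c^{(k)}_\la$, and all other terms involve partitions with smallest part $p-1$. Induction on $p$ finishes the proof.
\end{proof}

\noindent\textit{Remarks: (i)} The values $z=1$ and $z=0$ give Theorems 6.1 and 7.1 of~\cite{La}, on power sums and complete functions.

\noindent\textit{(ii)} The same proof yields \eqref{rec1}--\eqref{rec2} for $k=1$, as soon as $P_0$ is normalized so that \eqref{step} holds. One may take $P_0=1/(1-z)$ for $z\neq 1$, and $p_0=n$ for $z=1$. The convention $P_0=1$ is suitable only for $z=0$, since it would lead to $c^{(1)}_{(2)}=1-z$.

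\subsection{Leading terms}

The proof is complete at this point, but \eqref{main} contains more than Theorem~\ref{thm}. For $f=y_\nu$ it expresses a single coefficient, without any linear system to solve:
\begin{equation}\label{fine}
\begin{split}
c^{(k)}_{\nu\cup(m)}&=\sum_s s\,m_s(\nu)\,c^{(k-1)}_{\nu\setminus(s)\cup(s+m)}
+\sum_{r+s=m}c^{(k-1)}_{\nu\cup(r,s)}\\
&+(2-z)\,c^{(k-1)}_{\nu\cup(m-1)}+(1-z)\,\delta_{m2}\,c^{(k-1)}_\nu,
\end{split}
\end{equation}
the third term being absent for $m=1$. In particular each $c^{(k)}_\rho$ is a polynomial in $1-z$ with nonnegative integer coefficients. For $z=0$, this finer recurrence and the positivity are due to F\'eray~\cite{F2}, who obtains them from partial permutations.

\smallskip
\noindent\textit{Examples:} The nonzero coefficients for $k=2$ are $c^{(2)}_{(3)}=2-z$, $c^{(2)}_{(2,2)}=1-z$ and $c^{(2)}_{(1,1)}=1$. Then
\[c^{(3)}_{(4)}=2c^{(2)}_{(3,1)}+c^{(2)}_{(2,2)}+(2-z)c^{(2)}_{(3)}=z^2-5z+5,\]
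in agreement with the tables of~\cite[Section 11]{La} at $\alpha=1$.

\smallskip
Put $d(\rho)=|\rho|-l(\rho)$ and $\rho=\nu\cup(m)$. Each partition $\tau$ on the right of \eqref{fine} has $d(\tau)=d(\rho)+1$ if it comes from the first sum, and $d(\tau)=d(\rho)-1$ otherwise. This observation gives Propositions 8.2 and 8.3 of~\cite{La}, as well as a degree bound which is proved in~\cite{F2} through a filtration on partial permutations.

\begin{prop}\label{supp}
If $c^{(k)}_\rho\neq 0$, then $d(\rho)\equiv k\pmod 2$ and $d(\rho)+m_1(\rho)\le k$. In particular $|\rho|\le 2k$.
\end{prop}
\begin{proof}
This is clear for $k=1$. For $k\ge 2$ apply \eqref{fine} with $m$ the smallest part of $\rho$, and pick $\tau$ on the right with $c^{(k-1)}_\tau\neq 0$. By induction we get the congruence and $d(\rho)\le k$, which is enough if $m\ge 2$. If $m=1$, then $\tau$ comes from the first sum and $m_1(\rho)\le m_1(\tau)+2$. Hence $d(\rho)+m_1(\rho)\le d(\tau)+m_1(\tau)+1\le k$. Finally $|\rho|\le 2d(\rho)+m_1(\rho)$.
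\end{proof}

The Narayana polynomials may be defined by $N_1(u)=1$ and
\[N_r(u)=(1+u)N_{r-1}(u)+u\sum_{i=1}^{r-2}N_i(u)N_{r-1-i}(u)\qquad(r\ge 2).\]

\begin{prop}
For $d(\rho)=k$ and $m_1(\rho)=0$,
\[c^{(k)}_\rho=(1-z)^{l(\rho)-1}\prod_{i=1}^{l(\rho)}N_{\rho_i-1}(1-z).\]
\end{prop}
\begin{proof}
Let $u=1-z$, $g_0=g_1=0$, and $g_m=uN_{m-1}(u)$ for $m\ge 2$. Then for all $m\ge 1$,
\[g_m=\sum_{r+s=m}g_rg_s+(2-z)g_{m-1}+(1-z)\delta_{m2}.\]
We claim that $u\,c^{(k)}_\rho=\prod_i g_{\rho_i}$ whenever $d(\rho)=k$. For $k=1$ this holds because $g_2=u$ and $g_1=0$. For $k\ge 2$ the first sum of \eqref{fine} vanishes by Proposition~\ref{supp}. By induction, $u$ times the remaining terms equals $g_m\prod_i g_{\nu_i}$.
\end{proof}

\end{document}
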